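\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Binomial edge ideals of depth four]{An elementary approach to binomial edge ideals of depth four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_G\subseteq S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$ be the binomial edge ideal of a graph $G$ with $n\geq 4$ vertices. Rouzbahani Malayeri, Saeedi Madani and Kiani proved that $\depth S/J_G\geq 4$, with equality exactly when $G$ is the join of some graph with two isolated vertices. We give a short self-contained proof over an arbitrary field. It replaces local cohomology and poset topology by one explicit chain of monomial ideals starting at the lexicographic initial ideal of $J_G$.
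\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $\KK$ be a field and $S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$, and put $f_{ij}=x_iy_j-x_jy_i$ for $i,j\in[n]$. To a simple graph $G$ on $[n]$, Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and Ohtani \cite{O} attached the \emph{binomial edge ideal}
\[
J_G=(f_{ij}:\{i,j\}\in E(G)).
\]
The complete graph gives the ideal of $2$-minors of a generic $(2\times n)$-matrix.

The depth of $S/J_G$ has been studied from several directions. It equals $n+1$ for connected block graphs \cite{EHH}, and its behavior under join products was determined in \cite{KumarS}. It is bounded above in terms of the vertex connectivity \cite{BN}, and below in terms of the diameter and the number of free vertices \cite{RSK2}.

The smallest possible value was found by Rouzbahani Malayeri, Saeedi Madani and Kiani \cite[Theorems~5.2 and~5.3]{RSK}. They showed that $\depth S/J_G\geq 4$ for $n\geq 3$, and that for $n\geq 4$,
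\[
\depth S/J_G=4\quad\Longleftrightarrow\quad G=G'\ast 2K_1\ \text{ for some graph } G'.
\]
This theorem has since been applied in, for instance, \cite{FS, HS, KPT}. Its proof in \cite{RSK} rests on \`Alvarez Montaner's Hochster type formula for the local cohomology of $S/J_G$ \cite{A}, which comes from a spectral sequence constructed in \cite{ABZ}. The formula is adapted there to a recursively defined poset of prime ideals, and certain intervals of that poset are shown to be contractible or connected. The implication from right to left uses the join formulas of \cite{KumarS}. The same method was carried on to depth five in \cite{RSK2}. For complements of graphs of girth at least five, the theorem also follows from local cohomology computations of Williams \cite{W}. We know of no earlier proof of the general case that avoids the Hochster type formula.

Here we prove both implications using only textbook properties of depth. We enlarge the initial ideal of $J_G$ by the monomials $x_iy_j$ and $x_i$, one at a time and in an order that does not depend on $G$. Each nonzero factor of the resulting filtration is either a polynomial ring in $n+1$ variables, or has the form
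\[
R[x_i,y_i,x_j,y_j],
\]
where $i,j$ are nonadjacent vertices and $R$ is a reduced graded ring. The four variables account for the bound $4$. Any further vertex that is not a common neighbor of $i$ and $j$ gives a nonzero variable in $R$, and this raises the depth of the factor to at least~$5$.

Section~\ref{per} lists the facts about depth that we need. Section~\ref{initial} recalls, with proof, which monomials lie in the initial ideal of $J_G$. Section~\ref{filtration} constructs the filtration and estimates the depth of its factors. The lower bound and the characterization are deduced in Section~\ref{char}, as Theorems~\ref{lower} and~\ref{small}.

\section{Preliminaries}\label{per}
From now on, $G$ is a simple graph on $[n]$, not necessarily connected. The \emph{join product} $G_1\ast G_2$ of two graphs is their disjoint union together with all edges between $V(G_1)$ and $V(G_2)$, and $2K_1$ is the graph with two vertices and no edge. Thus $G$ has the form $G'\ast 2K_1$ precisely when it has two nonadjacent vertices $i,j$ such that every other vertex is adjacent to both.

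We order the monomials of $S$ lexicographically, with $x_1>\cdots>x_n>y_1>\cdots>y_n$, and we give the zero module depth $\infty$. For a graded ideal $A\subseteq S$, a monomial $u$, and an associated prime $\pp$ of $S/A$, one has
\begin{align}
\depth S/A&\geq \depth S/\ini(A),\label{degeneration}\\
\depth S/A&\geq \min\{\depth S/(A:u),\ \depth S/(A,u)\},\label{colon}\\
\depth S/A&\leq \dim S/\pp.\label{associated}
\end{align}
See \cite[Theorem~3.3.4]{HH} for \eqref{degeneration} and \cite[Proposition~1.2.13]{BH} for \eqref{associated}. Inequality \eqref{colon} is the depth lemma \cite[Proposition~1.2.9]{BH} for the exact sequence
\[
0\longrightarrow S/(A:u)\xrightarrow{\ \cdot u\ } S/A\longrightarrow S/(A,u)\longrightarrow 0.
\]
Recall also that a reduced standard graded $\KK$-algebra other than $\KK$ has positive depth, because its graded maximal ideal is not a minimal prime and hence is not associated.

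Finally, the identities $x_kf_{ab}=x_af_{kb}+x_bf_{ak}$ and $y_kf_{ab}=y_af_{kb}+y_bf_{ak}$ give
\begin{equation}\label{relation}
(x_k,y_k)f_{ab}\subseteq (f_{ak},f_{kb})\qquad\text{for all } a,b,k\in[n].
\end{equation}

\section{The initial ideal}\label{initial}
Set $I=\ini(J_G)$. For a monomial $u$, let $G[u]$ be the subgraph of $G$ induced on those vertices $k$ for which $x_k$ or $y_k$ divides $u$.

\begin{Definition}
An \emph{inversion} of a monomial $u$ is a pair $(a,b)$ such that $a<b$ and $x_ay_b$ divides $u$. We call $u$ \emph{sorted} if, for every inversion $(a,b)$ of $u$, the vertices $a$ and $b$ lie in different connected components of $G[u]$.
\end{Definition}

The next lemma is not new. It restates the description of $I$ given by the Gr\"obner basis of \cite[Theorem~2.1]{HHHKR} and \cite{O}, and the elements $wf_{ab}$ in its proof also appear in \cite{MS}. We include a direct argument to keep the paper self-contained.

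\begin{Lemma}\label{sorted}
A monomial $u$ lies outside $I$ if and only if it is sorted. In particular, $I$ is a squarefree monomial ideal.
\end{Lemma}

\begin{proof}
Suppose that $u$ has an inversion $(a,b)$ and that $a,k_1,\ldots,k_r,b$ is a path in $G[u]$, where $r\geq 0$. For each $\ell$, choose one of $x_{k_\ell},y_{k_\ell}$ that divides $u$, and let $w$ be the product of the chosen variables. By \eqref{relation} and induction on $r$, we have $wf_{ab}\in J_G$. Its initial monomial $wx_ay_b$ divides $u$, so $u\in I$.

Conversely, suppose that $u=\ini(g)$ with $g\in J_G$. Take new variables $t_k$ and $s_C$, indexed by the vertices and the components of $G[u]$. Define a $\KK$-algebra map $\varphi$ on $S$ by
\[
\varphi(x_k)=s_Ct_k,\qquad \varphi(y_k)=t_k\qquad\text{if $k$ lies in the component $C$},
\]
and $\varphi(x_k)=\varphi(y_k)=0$ if $k$ is not a vertex of $G[u]$. An edge of $G$ either has an end outside $G[u]$ or lies within one component, so $\varphi(J_G)=0$. Since $\varphi(u)\neq 0$, some monomial $v<u$ of $g$ satisfies $\varphi(v)=\varphi(u)$. Thus $u$ and $v$ have the same degree in each pair of variables $\{x_k,y_k\}$, and the same degree in each set $\{x_k:k\in C\}$.

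As $u\neq v$, there is a least $a$ for which the exponents of $x_a$ in $u$ and $v$ differ. The exponent in $u$ is the larger one, because $u>v$. Hence the component of $G[u]$ containing $a$ has a vertex $b$ for which the exponent of $x_b$ is smaller in $u$ than in $v$. Then $b>a$, and the exponent of $y_b$ is larger in $u$ than in $v$. So $(a,b)$ is an inversion of $u$ within one component, and $u$ is not sorted.

The last assertion holds because being sorted depends only on which variables divide the monomial.
\end{proof}

\section{A filtration associated to the initial ideal}\label{filtration}
Bounding an invariant of a monomial ideal through successive colon ideals is a standard device; Matsuda and Murai \cite{MM} used it for the regularity of $I$. What matters for the depth is the choice of the monomials and of their order. Our choice leads to the following ideals.

\begin{Definition}
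For $1\leq i\leq j\leq n$, let
\[
Q_{ij}=(x_1,\ldots,x_{i-1},\,y_{j+1},\ldots,y_n),
\]
and for $i<j$, let $L_{ij}=(I:x_iy_j)+Q_{ij}$.
\end{Definition}

\begin{Lemma}\label{chain}
The depth of $S/J_G$ is at least the minimum of $n+1$ and the numbers $\depth S/L_{ij}$, where $i<j$ and $\{i,j\}\notin E(G)$.
\end{Lemma}

\begin{proof}
Each $S/Q_{ii}$ is a polynomial ring in $n+1$ variables. Moreover $I\subseteq Q_{ii}$, since every monomial of $I$ has an inversion $(a,b)$, and $a<b$ forces $a<i$ or $b>i$.

Starting from $I$, and for $i=1,\ldots,n-1$ in turn, adjoin the monomials
\[
x_iy_n,\quad x_iy_{n-1},\quad \ldots,\quad x_iy_{i+1},\quad x_i
\]
one at a time. The process ends at $I+Q_{nn}=Q_{nn}$, and the ideals met before the end are
\[
A_{ij}=I+(x_1,\ldots,x_{i-1})+x_i(y_{j+1},\ldots,y_n),\qquad i<n,\quad i\leq j\leq n.
\]
If $j>i$, the monomial adjoined to $A_{ij}$ is $x_iy_j$. Taking the colon by a monomial distributes over sums of monomial ideals, so $A_{ij}:x_iy_j=L_{ij}$. If $j=i$, the monomial adjoined is $x_i$, and $A_{ii}:x_i=(I:x_i)+Q_{ii}=Q_{ii}$, because the prime $Q_{ii}$ contains $I$ but not $x_i$.

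Now apply \eqref{degeneration} to $J_G$, and then \eqref{colon} at every step. The edges $\{i,j\}$ of $G$ can be left out of the minimum, since for them $x_iy_j\in I$ and $L_{ij}=S$.
\end{proof}

The next lemma is the heart of the argument.

\begin{Lemma}\label{factor}
Let $i<j$ be nonadjacent vertices of $G$. Then $\depth S/L_{ij}\geq 4$. If some vertex $k\notin\{i,j\}$ is not a common neighbor of $i$ and $j$, then $\depth S/L_{ij}\geq 5$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{sorted}, $L_{ij}$ is a squarefree monomial ideal, and for a monomial $u$,
\begin{equation}\label{test}
u\notin L_{ij}\quad\Longleftrightarrow\quad u\notin Q_{ij}\ \text{ and }\ ux_iy_j\text{ is sorted}.
\end{equation}
In particular, $1\notin L_{ij}$.

Let $u\notin L_{ij}$ be a monomial and let $z\in\{x_i,y_i,x_j,y_j\}$. We claim that $zu\notin L_{ij}$. Put $m=ux_iy_j$. Then $zm\notin Q_{ij}$, so every inversion $(a,b)$ of $zm$ satisfies $i\leq a<b\leq j$, and $x_ay_b$ involves neither $y_i$ nor $x_j$. Since $x_i$ and $y_j$ already divide $m$, the monomials $zm$ and $m$ have the same inversions. Also $G[zm]=G[m]$. Hence $zm$ is sorted, and the claim follows from \eqref{test}.

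By the claim, none of $x_i,y_i,x_j,y_j$ divides a minimal monomial generator of $L_{ij}$. Therefore
\[
S/L_{ij}=R[x_i,y_i,x_j,y_j],
\]
where $R$ is the quotient of the polynomial ring in the other variables by a proper squarefree monomial ideal. This gives $\depth S/L_{ij}=4+\depth R\geq 4$.

Now let $k$ be as in the statement. Since $R$ is reduced, it has positive depth as soon as $x_k$ or $y_k$ lies outside $L_{ij}$. In the subgraph induced on $\{i,j,k\}$, at least one of $i$ and $j$ is isolated, so these two vertices lie in different components. We apply \eqref{test}.
\begin{itemize}
\item If $k<i$, then $y_k\notin Q_{ij}$ and the only inversion of $y_kx_iy_j$ is $(i,j)$. So $y_k\notin L_{ij}$.
\item If $k>j$, then $x_k\notin Q_{ij}$ and the only inversion of $x_kx_iy_j$ is $(i,j)$. So $x_k\notin L_{ij}$.
\item If $i<k<j$, then $x_k,y_k\notin Q_{ij}$. Every inversion of $y_kx_iy_j$ contains $i$, and every inversion of $x_kx_iy_j$ contains $j$. So $y_k\notin L_{ij}$ if $i$ is isolated, and $x_k\notin L_{ij}$ if $j$ is isolated.\qedhere
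\end{itemize}
\end{proof}

\begin{Example}
For the path $1,2,3,4$ we have $I=(x_1y_2,x_2y_3,x_3y_4)$. The three nonadjacent pairs give
\[
L_{13}=(x_2,y_2,y_4),\qquad L_{14}=(y_2,x_3,x_2y_3),\qquad L_{24}=(x_1,x_3,y_3),
\]
and each quotient has depth $5$. Adding the edge $\{1,4\}$ produces the cycle $2K_1\ast 2K_1$. For this graph $L_{13}=(x_2,y_2,x_4,y_4)$ and $L_{24}=(x_1,y_1,x_3,y_3)$, and both quotients have depth $4$.
\end{Example}

\section{Characterization of binomial edge ideals of depth four}\label{char}
We begin with the lower bound, including its refinement for disconnected graphs.

\begin{Theorem}[{\cite[Theorem~5.2]{RSK}}]\label{lower}
If $n\geq 3$, then $\depth S/J_G\geq 4$. More generally, for any $n$, if $G$ has $r$ non-complete components and $r_i$ complete components with $i$ vertices, then
\[
\depth S/J_G\geq 4r+\sum_{i=1}^n r_i(i+1).
\]
\end{Theorem}

\begin{proof}
The first assertion is immediate from Lemmas~\ref{chain} and~\ref{factor}. It applies to each non-complete component, since such a component has at least three vertices. For a complete graph on $i$ vertices, Lemma~\ref{chain} gives the bound $i+1$. The ring $S/J_G$ is the tensor product over $\KK$ of the corresponding rings of the components, so the depths add.
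\end{proof}

We can now prove the main result.

\begin{Theorem}[{\cite[Theorem~5.3]{RSK}}]\label{small}
For a graph $G$ with $n\geq 4$ vertices and any field $\KK$, these two conditions are equivalent:
\begin{enumerate}
\item[(a)] $S/J_G$ has depth $4$;
\item[(b)] $G$ is of the form $G'\ast 2K_1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b): Suppose that (b) fails. Then for each nonadjacent pair $i<j$, some third vertex is not a common neighbor of $i$ and $j$, so $\depth S/L_{ij}\geq 5$ by Lemma~\ref{factor}. As $n+1\geq 5$, Lemma~\ref{chain} yields $\depth S/J_G\geq 5$.

\medskip
(b)$\Rightarrow$(a): Let $i,j$ be the vertices of $2K_1$, and consider the prime ideal
\[
\pp=(x_k,y_k:k\neq i,j).
\]
Every edge of $G$ has an end outside $\{i,j\}$, so $J_G\subseteq\pp$. Since $f_{ij}\notin\pp$, it follows that $J_G:f_{ij}\subseteq\pp$. Every $k\neq i,j$ is adjacent to both $i$ and $j$, so \eqref{relation} gives the reverse inclusion. Thus $\pp=J_G:f_{ij}$ is an associated prime of $S/J_G$. By Theorem~\ref{lower} and \eqref{associated},
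\[
4\leq\depth S/J_G\leq\dim S/\pp=4.\qedhere
\]
\end{proof}

The existence of an associated prime of height $2n-4$ for these graphs was also observed in \cite{KPT}.

\begin{thebibliography}{99}

\bibitem{A} J. \`Alvarez Montaner, \emph{Local cohomology of binomial edge ideals and their generic initial ideals}, Collect. Math. 71 (2020), 331--348.

\bibitem{ABZ} J. \`Alvarez Montaner, A. F. Boix, S. Zarzuela, \emph{On some local cohomology spectral sequences}, Int. Math. Res. Not. IMRN (2020), no.~19, 6197--6293.

\bibitem{BN} A. Banerjee, L. N\'u\~nez-Betancourt, \emph{Graph connectivity and binomial edge ideals}, Proc. Amer. Math. Soc. 145 (2017), 487--499.

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{EHH} V. Ene, J. Herzog, T. Hibi, \emph{Cohen--Macaulay binomial edge ideals}, Nagoya Math. J. 204 (2011), 57--68.

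\bibitem{FS} A. Ficarra, E. Sgroi, \emph{The size of the Betti table of binomial edge ideals}, arXiv:2302.03585.

\bibitem{HH} J. Herzog, T. Hibi, \emph{Monomial ideals}, Graduate Texts in Mathematics 260, Springer, 2011.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, J. Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. in Appl. Math. 45 (2010), 317--333.

\bibitem{HS} T. Hibi, S. Saeedi Madani, \emph{Depth and Krull dimension of binomial edge ideals}, arXiv:2608.17751.

\bibitem{KPT} A. Kumar, J. Pomeroy, L. Tran, \emph{Binomial edge ideals of crown graphs}, arXiv:2507.03889.

\bibitem{KumarS} A. Kumar, R. Sarkar, \emph{Depth and extremal Betti number of binomial edge ideals}, Math. Nachr. 293 (2020), 1746--1761.

\bibitem{MM} K. Matsuda, S. Murai, \emph{Regularity bounds for binomial edge ideals}, J. Commut. Algebra 5 (2013), 141--149.

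\bibitem{MS} F. Mohammadi, L. Sharifan, \emph{Hilbert function of binomial edge ideals}, Comm. Algebra 42 (2014), 688--703.

\bibitem{O} M. Ohtani, \emph{Graphs and ideals generated by some 2-minors}, Comm. Algebra 39 (2011), 905--917.

\bibitem{RSK} M. Rouzbahani Malayeri, S. Saeedi Madani, D. Kiani, \emph{Binomial edge ideals of small depth}, J. Algebra 572 (2021), 231--244; arXiv:2012.14904.

\bibitem{RSK2} M. Rouzbahani Malayeri, S. Saeedi Madani, D. Kiani, \emph{On the depth of binomial edge ideals of graphs}, J. Algebraic Combin. 55 (2022), 827--846.

\bibitem{W} D. Williams, \emph{Binomial edge ideals of complements of graphs of girth at least 5}, arXiv:2312.01613.

\end{thebibliography}

\end{document}
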